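\documentclass[10pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\h}{\mathcal{H}_1}
\newcommand{\e}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Vl}{\underline{V}}
\newcommand{\Vu}{\overline{V}}
\newcommand{\Vt}{\widetilde{V}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sech}{sech}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{dfn}{Definition}[section]
\newtheorem{rem}{Remark}
\numberwithin{equation}{section}

\title[Exit problems and transitions for stochastic damped wave equations]{Sharp exit asymptotics and metastable transitions for stochastic damped wave equations of arbitrary degree}
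\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a damped wave equation on an interval with a polynomial force and small multiplicative space-time white noise. Gasteratos, Salins and Spiliopoulos bounded the logarithm of its exit time from a bounded, invariant, uniformly attracting domain between two values of the quasipotential. We prove that these values coincide under an exterior cone condition, in particular for all convex domains. We also replace invariance and attraction by the requirement that the closure of the domain contain a single local minimizer of the energy. For bounded convex domains we obtain a full large deviation principle for the exit shape. For confining forces of any odd degree and bounded noise coefficients, we show that solutions with suitably H\"older continuous data are global and recurrent; global existence was an open problem beyond the cubic case. This allows us to treat unbounded domains and to determine the exponential rate of the mean transition time between wells. For additive noise the rate is given by the Arrhenius law.
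\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior, for small $\epsilon>0$, of the equation
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&\partial_t^2u+\alpha\partial_tu=\partial_x^2u+b(u)+\epsilon\sigma(u)\dot W,\qquad t>0,\ x\in(0,\ell),\\
&u(t,0)=u(t,\ell)=0,\qquad (u,\partial_tu)|_{t=0}=z.
\end{aligned}\right.
\end{equation}
It models a pinned elastic string with friction $\alpha>0$, driven by a polynomial force $b$ and by space-time white noise $\dot W$. The pair $Z=(u,\partial_tu)$ is a Markov process on $\e=C_0(0,\ell)\times C^{-1}(0,\ell)$. Local minimizers of the mechanical energy, which we call \emph{wells}, trap $Z$ for exponentially long times. We ask when and where $Z$ leaves a domain $D$ around a well $z^*$, and how long it takes to reach another well.

In finite dimensions, Freidlin and Wentzell \cite{FW} answer these questions in terms of the quasipotential $V(z^*,\cdot)$, the least action needed to steer the system from $z^*$ to a given target. Day \cite{Day} treated characteristic boundaries. For parabolic SPDEs, transitions between wells go back to Faris and Jona-Lasinio \cite{FJL}, and Salins and Spiliopoulos \cite{SS} handled multiplicative noise and domains with saddle points on the boundary. Their analysis rests on parabolic smoothing and on the fast return of solutions from infinity. Equation \eqref{eq:model} has neither property.

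For wave equations with additive noise and Lipschitz forces, Cerrai and Salins computed the quasipotential in the gradient case \cite{CS1} and studied exits from cylinders around a unique equilibrium \cite{CS2}. Large deviations of stationary measures were proved by Martirosyan \cite{Mar} for spatially smooth noise, and recently by Chen, Shirikyan and Xiang \cite{CSX} for randomly kicked dispersive equations. Transition frequencies under the Gibbs measure were computed in \cite{NV,BL}.

The closest work is that of Gasteratos, Salins and Spiliopoulos \cite{GSS}. For a bounded set $D\subset\e$ that is invariant under the noiseless flow and uniformly attracted to $z^*$, their Theorems 7.1 and 7.2 give
\begin{equation}\label{eq:intro}
V(z^*,\partial D)\le\liminf_{\epsilon\to0}\epsilon^2\log\ex_z[\tau_D]\le\limsup_{\epsilon\to0}\epsilon^2\log\ex_z[\tau_D]\le V(z^*,\bar D^c),
\end{equation}
where $\tau_D$ is the exit time. They show that the two sides agree under a further hypothesis on the near-minimizers of $V$ on $\partial D$ \cite[Assumption 6]{GSS}, and they give non-matching bounds for the exit shape. Uniform attraction keeps $\bar D$ away from every saddle point, so these results do not reach transitions between wells. Mean transition times face one more obstacle: they depend on the behavior of $Z$ at infinity, and \cite[Section 1]{GSS} records even global existence as an open problem when the degree of $b$ exceeds three. Global solutions are known for cubic growth \cite{CF,GSS,Tol}, for logarithmically superlinear coefficients \cite{MSS}, and for spatially regular noise \cite{Chow}.

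We obtain the following results.
\begin{itemize}
\item[a)] \emph{Exit times} (Theorem \ref{thm:main}). The bounds \eqref{eq:intro} hold for every bounded open $D\ni z^*$ whose closure contains no other well, and every $z$ whose noiseless orbit converges to $z^*$ within $D$. The domain need not be invariant or attracting, and $\bar D$ may contain saddle points, even degenerate ones. If $D$ satisfies an exterior cone condition, for instance if it is convex, then
\[
\lim_{\epsilon\to0}\epsilon^2\log\ex_z[\tau_D]=V(z^*,\partial D).
\]
\item[b)] \emph{Exit shapes} (Theorem \ref{thm:shape}). If $D$ is also convex, $Z(\tau_D)$ satisfies a full large deviation principle.
\item[c)] \emph{Global solutions and unbounded domains} (Theorems \ref{thm:global} and \ref{thm:main}). Suppose that $b$ has any odd degree and a negative leading coefficient, and that $\sigma$ is bounded. Then solutions are global and recurrent for initial data in a H\"older space that contains $H_0^1\times L^2$. For such data a) holds for unbounded domains as well.
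\item[d)] \emph{Transitions} (Theorem \ref{thm:transition}). In the setting of c), the mean time to reach a small neighborhood of the other wells $z_1,\dots,z_k$ has exponential rate $\min_jV(z^*,z_j)$. For constant $\sigma$ this is $2\alpha/\sigma^2$ times the height of the mountain pass. There is no restriction on $\alpha$ or $\ell$.
\end{itemize}

Two ideas drive the proofs. The first replaces smoothing. A perturbation that is small only in $\e$ cannot be removed by a control of finite action. It can, however, be left to decay under the linear flow, at a cost that does not depend on the time horizon (Lemma \ref{lem:perturb}). This is a deterministic relative of the shifts of the noise used to prove unique ergodicity \cite{Tol,FT}. We combine it with the embedded Markov chain of \cite[Chapter 6]{FW}.

The second idea controls large solutions. When the energy is of size $A$, the energy flux through light rays bounds the integral of $|b'(u)|$ along each ray by $A^{(\gamma-1)/(\gamma+1)}$, where $\gamma$ is the degree of $b$. Frequencies well above this level therefore evolve almost linearly. The noise feeds energy into the frequencies below $N$ at rate $N$. Since $(\gamma-1)/(\gamma+1)<1$, there is room for a cutoff $A^{(\gamma-1)/(\gamma+1)}\ll N\ll A$ at which damping dominates. Frequency-truncated energies come from the $I$-method \cite{CKSTT}, which was applied to stochastic cubic wave equations in \cite{GKOT}. The flux identity is classical; see \cite{LT} for its use in one dimension and \cite{Bri} for its use with random data.

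Section \ref{sec:setup} fixes the setting and lists what we take from \cite{GSS}. Sections \ref{sec:control} and \ref{sec:wells} are deterministic. Section \ref{sec:exit} states the main theorem and proves it for bounded domains. Section \ref{sec:global} treats global solutions, unbounded domains and transitions. Two auxiliary proofs are in the appendix.

\section{Setup and preliminaries}\label{sec:setup}

\subsection{Notation, spaces and assumptions}
Let $H=L^2(0,\ell)$ and $\h=H_0^1(0,\ell)\times H$. The space $\e$ consists of pairs $(u,v)$ with $u\in C[0,\ell]$, $u(0)=u(\ell)=0$, and $v=\hat v'$ for some $\hat v\in C[0,\ell]$ with $\hat v(0)=0$. Its norm is $|u|_\infty+|\hat v|_\infty$. For $0<\beta\le1$, let $\e^\beta$ be the subspace on which $u$ and $\hat v$ are $\beta$-H\"older, normed by the sum of their H\"older constants. The embedding $\h\subset\e$ is compact and dense, and $\h\subset\e^{1/2}$.

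Balls $B(z,\rho)$, closures and distances refer to $\e$ unless we say otherwise, and $\bar D^c=\e\setminus\bar D$. The coordinate projections are $\Pi_1,\Pi_2$. We fix a smooth even function $\chi:\R\to[0,1]$ that equals $1$ on $[-\frac12,\frac12]$ and vanishes outside $(-1,1)$.

Let $F$ be a primitive of $-b$. The potential and total energies are
\[
U(u)=\int_0^\ell\Big(\tfrac12|u'|^2+F(u)\Big)dx,\qquad E(u,v)=U(u)+\tfrac12|v|_H^2 .
\]
With the value $+\infty$ off $\h$, the function $E$ is lower semicontinuous on $\e$. An \emph{equilibrium} is a point $(u,0)\in\h$ with $u''+b(u)=0$. A \emph{well} is a local minimizer of $E$ in $\h$.

\begin{ass}\label{A1}
The force $b$ is a polynomial of degree $\gamma\ge1$, and $\sigma:\R\to(0,\infty)$ is locally Lipschitz.
\end{ass}
\begin{ass}\label{A2}
The set $D\subset\e$ is open, $\bar D\ne\e$, $D$ contains a well $z^*=(x^*,0)$, and $\bar D$ contains no other well.
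\end{ass}
\begin{ass}\label{A3}
The degree $\gamma$ is odd, the leading coefficient of $b$ is negative, and $\sigma$ is bounded.
\end{ass}

Assumption \ref{A1} is always in force. Assumption \ref{A3} is used only where indicated. Under it we normalize $F$ so that $c(1+|r|)^{\gamma+1}\le F(r)\le C(1+|r|)^{\gamma+1}$, and we put
\begin{equation}\label{eq:beta}
\kappa=\frac1{10(\gamma+1)},\qquad\beta=\frac12-\kappa .
\end{equation}

\subsection{Controlled paths and local large deviations}
Let $S(t)$ be the solution operator of $\partial_t^2u+\alpha\partial_tu=\partial_x^2u$ with Dirichlet conditions. It is a strongly continuous group on $\h$ and a strongly continuous semigroup on $\e$. There are $C_S,\theta>0$ with
\begin{equation}\label{eq:decay}
\|S(t)\|_{\h\to\h}+\|S(t)\|_{\e\to\e}\le C_Se^{-\theta t},\qquad t\ge0.
\end{equation}
The first bound is classical and the second is \cite[Theorem 3.1]{GSS}. We write $\K f(t)=\int_0^tS(t-s)(0,f(s))\,ds$.

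\begin{dfn}
A \emph{path} of duration $T$ is a function $\phi=(u,\partial_tu)\in C([0,T];\e)$ such that
\[
\phi(t)=S(t)\phi(0)+\K[b(u)+\sigma(u)h](t)
\]
for some $h\in L^2([0,T];H)$. The control $h$ is unique, and the \emph{action} of $\phi$ is $I(\phi)=\frac12|h|_{L^2}^2$. The \emph{quasipotential} $V(z,G)$ is the infimum of $I(\phi)$ over paths of any duration that start at $z$ and end in $G$. The \emph{free orbit} $Z_z^0$ is the maximal solution from $z$ with $h=0$.
\end{dfn}

By \cite[Proposition 5.1]{GSS}, for each $z\in\e$ equation \eqref{eq:model} has a unique continuous $\e$-valued mild solution $Z$ up to the time $\tau_\infty$ at which $|u|_\infty$ explodes. It is built from equations with truncated coefficients and inherits their strong Markov property. We write $\pr_z,\ex_z$ for its law and suppress $\epsilon$. We use the uniform large deviation principle in the following form.

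\begin{prop}[{\cite[Proposition 5.2 and its proof]{GSS}}]\label{prop:LD}
Fix $R,L,T,\delta>0$ and $\eta\in(0,1]$. For all sufficiently small $\epsilon$ the following hold.
\begin{enumerate}
\item For every path $\phi$ in $\bar B(0,R)$ of duration $T'\le T$ and action at most $L$,
\[
\pr_{\phi(0)}\Big[\sup_{t\le T'}|Z(t)-\phi(t)|_\e<\eta\Big]\ge e^{-(I(\phi)+\delta)/\epsilon^2}.
\]
\item Let $|z|_\e\le R$ and $s\in[0,L]$. Outside an event of $\pr_z$-probability at most $e^{-(s-\delta)/\epsilon^2}$, some path from $z$ of action at most $s$ stays within $\eta$ of $Z$ up to the time $T\wedge\inf\{t:|Z(t)|_\e>R\}$.
\end{enumerate}
Moreover, $Z\to Z_z^0$ in $\pr_z$-probability, uniformly on compact intervals on which $Z^0_z$ exists.
\end{prop}

We record two elementary properties of paths. First, if $|u|_\infty\le R$ and $I(\phi)\le L$, then \eqref{eq:decay} gives
\begin{equation}\label{eq:smooth}
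\sup_t|\phi(t)-S(t)\phi(0)|_{\h}\le C(R,L),
\end{equation}
whatever the duration. Suppose the initial points of such paths lie in a compact subset of $\e$. Then all their values lie in a compact subset of $\e$. The paths are also uniformly equicontinuous, since $\phi(t+r)-\phi(t)=S(r)\phi(t)-\phi(t)+O(\sqrt r)$ for $r\le1$. Hence any sequence of them with a common duration has a uniformly convergent subsequence. Passing to a weak limit of the controls shows that the limit is a path, with action at most the lower limit of the actions along the subsequence. We refer to these facts as \emph{compactness of paths}.

Second, a path that starts in $\h$ is continuous in $\h$ and satisfies
\begin{equation}\label{eq:energy}
E(\phi(t))-E(\phi(0))=\int_0^t\Big(\langle\partial_tu,\sigma(u)h\rangle_H-\alpha|\partial_tu|_H^2\Big)ds\le\frac{\sup\sigma(u)^2}{2\alpha}I(\phi).
\end{equation}
Thus, under Assumption \ref{A3}, paths of bounded action from a bounded subset of $\h$ remain in a bounded subset of $\h$.

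\section{Controllability and regularity of the quasipotential}\label{sec:control}

A \emph{broken path} is a finite concatenation $\phi$ of paths, taken right-continuous, with jumps $\Delta_j=\phi(t_j)-\phi(t_j-)$. Its action is the sum of the actions of its pieces.

\begin{lem}\label{lem:perturb}
For every $R>0$ there is $C$ with the following property. Let $\phi$ be a broken path in $\bar B(0,R)$, of any duration $T$, with $I(\phi)\le R$. Let $\xi_0\in\e$ and $f\in L^2([0,T];H)$ satisfy $\eta:=|\xi_0|_\e+\sum_j|\Delta_j|_\e+|f|_{L^2}\le R$, and set
\[
\xi(t)=S(t)\xi_0-\sum_{t_j\le t}S(t-t_j)\Delta_j+\K f(t).
\]
Then $\phi+\xi$ is a path, $\sup_t|\xi(t)|_\e\le C\eta$, and $|I(\phi+\xi)-I(\phi)|\le C\eta$.
\end{lem}

\begin{proof}
By \eqref{eq:decay} and Young's inequality, $\xi$ has norm at most $C\eta$ in both $L^\infty([0,T];\e)$ and $L^2([0,T];\e)$, with $C$ independent of $T$. Let $u,\tilde u$ be the positions of $\phi,\phi+\xi$, and let $h$ be the control of $\phi$. The jumps of $\xi$ cancel those of $\phi$, and $\phi+\xi$ is a path with control
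\[
\tilde h=\frac{\sigma(u)h+b(u)-b(\tilde u)+f}{\sigma(\tilde u)} .
\]
On the bounded range of $u$ and $\tilde u$, the functions $b,\sigma$ are Lipschitz and $\sigma$ is bounded away from zero. Hence
$|\tilde h-h|_{L^2}\le C(|\xi|_{L^\infty}|h|_{L^2}+|\xi|_{L^2}+|f|_{L^2})\le C\eta$.
\end{proof}

Since the control acts on the whole interval, the linear equation is exactly controllable by the usual cutoff argument.

\begin{lem}\label{lem:control}
For each $y\in\h$ there is $f\in L^2([0,1];H)$ with $\K f(1)=y$ and $|f|_{L^2}\le C|y|_{\h}$.
\end{lem}

\begin{proof}
Let $w(t)=\Pi_1S(t-1)y$ and $g(t)=\chi(t-1)$. Then $(gw,\partial_t(gw))=\K f$ with $f=2g'\partial_tw+(g''+\alpha g')w$.
\end{proof}

\begin{prop}\label{prop:V}
\begin{enumerate}
\item For an equilibrium $e$, the function $V(e,\cdot)$ is infinite off $\h$. On $\h$ it is finite and upper semicontinuous for the norm of $\h$.
\item For open $O\subset\e$, the function $V(\cdot,O)$ is upper semicontinuous on $\e$.
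\item Let $\phi_n$ be uniformly bounded paths, of any durations, whose initial points tend to $z^*$ and whose endpoints tend to $y$ in $\e$. Then $V(z^*,y)\le\liminf I(\phi_n)$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Paths from $e$ stay in $\h$. Take a path from $e$ to $y$; by resting at $e$ first, we may assume its duration is at least $1$. Apply Lemma \ref{lem:perturb} with the function $f$ of Lemma \ref{lem:control}, placed on the last unit interval. This moves the endpoint to any $y'\in\h$ at a finite extra cost, which is $O(|y'-y|_{\h})$ as $y'\to y$. Starting from the constant path gives finiteness.

(2) Apply Lemma \ref{lem:perturb}, with $f=0$ and small $\xi_0$, to a path that ends in $O$.

(3) We may assume that $I(\phi_n)$ has a finite limit and, by Lemma \ref{lem:perturb}, that $\phi_n(0)=z^*$. Fix $T\ge1$. By resting at $z^*$ we may assume that the durations $T_n$ exceed $T$. By compactness of paths, a subsequence of $\phi_n(T_n-T+\cdot)$ converges on $[0,T]$ to a path $\psi$ that ends at $y$.

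Follow $\phi_n$ until time $T_n-T$ and then follow $\psi$. This broken path has action at most $I(\phi_n)+o(1)$. Its jump $\Delta_n$ tends to $0$ in $\e$, and by \eqref{eq:smooth} we have $|\Delta_n|_{\h}\le C$ with $C$ independent of $T$. Lemma \ref{lem:control} gives $f_n$, supported in the last unit interval, with $\K f_n(T_n)=S(T)\Delta_n$ and $|f_n|_{L^2}\le Ce^{-\theta T}$. Lemma \ref{lem:perturb} now produces a path from $z^*$ that ends exactly at $y$. Hence $V(z^*,y)\le\lim I(\phi_n)+Ce^{-\theta T}$, and we let $T\to\infty$.
\end{proof}

Part (3) plays the role of the inner regularity in \cite[Lemma 6.3]{GSS}, but it needs no attraction to $z^*$.

\section{Equilibria and wells of the noiseless dynamics}\label{sec:wells}

In this section we suppose that Assumption \ref{A2} or Assumption \ref{A3} holds. The first lemma is proved in Appendix \ref{app:finite}.

\begin{lem}\label{lem:finite}
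Each bounded subset of $\e$ contains finitely many equilibria. Under Assumption \ref{A3} there are finitely many equilibria in all.
\end{lem}

\begin{lem}\label{lem:meander}
Let $K\subset\e$ be closed and bounded, and let $L,\rho>0$. There are $T>1$ and $\eta\in(0,1]$ with the following property. Every path of duration $T$ and action at most $L$ that stays within $\eta$ of $K$ visits $B(e,\rho)$ during $[1,T]$, for some equilibrium $e\in K$. In particular, the closure of a bounded free orbit contains an equilibrium.
\end{lem}

\begin{proof}
Suppose that $\phi_n$ is a counterexample for $T=2n+1$ and $\eta=1/n$. By Lemma \ref{lem:perturb} and \eqref{eq:smooth}, the functions $\psi_n=\phi_n-S(\cdot)\phi_n(0)$ are paths, are bounded in $\h$, and have controls $h_n$ bounded in $L^2$. The identity in \eqref{eq:energy} then bounds $\int|\Pi_2\psi_n|_H^2\,dt$ uniformly in $n$. So there is $t_n\in[n,2n]$ with
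\[
\int_{t_n}^{t_n+1}\big(|\Pi_2\psi_n|_H^2+|h_n|_H^2\big)dt\le C/n .
\]
A subsequence of $\psi_n(t_n+\cdot)$ converges on $[0,1]$ to a path with zero action and constant position, that is, to an equilibrium $e$. By \eqref{eq:decay}, $\phi_n(t_n)\to e$ along this subsequence. Thus $e\in K$, a contradiction.
\end{proof}

\begin{lem}\label{lem:stable}
Every well $e$ is asymptotically stable in $\e$. In particular, its basin $\{z:Z_z^0(t)\to e\}$ is open.
\end{lem}

\begin{proof}
Let $r$ be so small that, in the $\h$-ball of radius $2r$ about $e$, the point $e$ minimizes $E$ and is the only equilibrium. We claim that $\inf\{E(y):|y-e|_{\h}=r\}>E(e)$. Otherwise a minimizing sequence has a weak limit that minimizes $E$ in the ball, and so equals $e$. Convergence of the energies then forces strong convergence, which is impossible on the sphere.

As long as $Z_z^0$ stays in $\bar B(e,1)$, Lemma \ref{lem:perturb} shows that $Z_z^0-S(\cdot)(z-e)$ is a path from $e$ of action at most $C|z-e|_\e$. If $|z-e|_\e$ is small, \eqref{eq:energy} prevents this path from reaching the sphere. For small $r$ it follows that $|Z_z^0(t)-e|_\e\le C(r+|z-e|_\e)<1$ for all $t$, which proves stability. By Lemmas \ref{lem:finite} and \ref{lem:meander}, the closure of every orbit that starts close enough to $e$ contains $e$. Stability then gives convergence.
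\end{proof}

The next lemma says that only wells can trap the system.

\begin{lem}\label{lem:descent}
Let $O\subset\e$ be open, and suppose that $O^c$ is bounded or that Assumption \ref{A3} holds. Let $m$ be the maximum of $V(e,O)$ over the wells $e\in O^c$, with $m=0$ if there are none. Then $V(y,O)\le m$ for all $y\in\h$.
\end{lem}

\begin{proof}
Suppose $V(y,O)>m$. The free orbit from $y$ then avoids $O$, and it is bounded. Its closure contains an equilibrium $e\in O^c$. By \eqref{eq:energy} and lower semicontinuity, $E(e)\le E(y)$. By Proposition \ref{prop:V}(2), $V(e,O)\ge V(y,O)>m$.

Among the finitely many equilibria with $V(e,O)>m$, choose $e$ of least energy. It is not a well, so there are $y_n\to e$ in $\h$ with $E(y_n)<E(e)$. The first paragraph and the choice of $e$ give $V(y_n,O)\le m$. Proposition \ref{prop:V}(1) gives $V(e,y_n)\to0$. Hence $V(e,O)\le m$, a contradiction.
\end{proof}

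\section{The problem of exit from a domain with one well}\label{sec:exit}

Let Assumption \ref{A2} hold. Put
\[
\tau=\tau_D=\inf\{t<\tau_\infty:Z(t)\notin D\},\qquad\Vl=V(z^*,\partial D),\qquad\Vu=V(z^*,\bar D^c).
\]
Paths are continuous and $\bar D^c$ meets $\h$, so $\Vl\le\Vu<\infty$. Let $D_0$ be the set of points whose free orbit stays in $D$ and converges to $z^*$. By Lemma \ref{lem:stable} it is a neighborhood of $z^*$.

We say that $D$ satisfies the \emph{exterior cone condition} if for each $y\in\partial D$ there is a nonempty open set $O\subset\e$ such that $y+aO$ is disjoint from $D$ for all small $a>0$. Convex domains satisfy it, with $O=y-D$. So do domains that are locally epigraphs of Lipschitz functions, and complements of finite unions of closed balls.

\begin{thm}[Exit asymptotics]\label{thm:main}
Let Assumptions \ref{A1} and \ref{A2} hold, and suppose that $D$ is bounded or that Assumption \ref{A3} holds. Let $z\in D_0$.
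\begin{enumerate}
\item For every $\delta>0$, $\ \lim_{\epsilon\to0}\pr_z[\Vl-\delta\le\epsilon^2\log\tau_D\le\Vu+\delta]=1$.
\item If $D$ is unbounded, suppose also that $z\in\e^\beta$, with $\beta$ as in \eqref{eq:beta}. Then
\[
\Vl\le\liminf_{\epsilon\to0}\epsilon^2\log\ex_z[\tau_D]\le\limsup_{\epsilon\to0}\epsilon^2\log\ex_z[\tau_D]\le\Vu .
\]
\item If $G\subset\partial D$ is closed and $V(z^*,G)>\Vu$, then $\lim_{\epsilon\to0}\pr_z[Z(\tau_D)\in G]=0$.
\item If $D$ satisfies the exterior cone condition, then $\Vl=\Vu$.
\end{enumerate}
\end{thm}

\begin{rem}
Let $D$ be a bounded open set that contains an equilibrium $z^*$ and is uniformly attracted to it, as in \cite{GSS}. By continuity of the flow, $z^*$ is the only equilibrium in $\bar D$. It is a well, since $E(y)\ge\liminf_{t\to\infty}E(Z_y^0(t))\ge E(z^*)$ for $y\in D\cap\h$. So Assumption \ref{A2} holds, and $D_0=D$ if $D$ is invariant.
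\end{rem}

Parts (1)--(3) for unbounded $D$ are proved in Section \ref{sec:unbounded}. The rest is proved here.

\subsection{Exit time upper bound}

\begin{lem}\label{lem:reach}
Suppose either that $D$ is bounded and $K=D$, or that Assumption \ref{A3} holds and the free orbits from $K\subset D$ are uniformly bounded. Let $O\supset\bar D^c$ be open and $\delta>0$. There is $T$ such that, for small $\epsilon$,
\[
\inf_{z\in K}\pr_z\big[\tau\le T,\text{ or }Z(t)\in O\text{ for some }t\in[1,T]\big]\ge e^{-(V(z^*,O)+\delta)/\epsilon^2}.
\]
\end{lem}

\begin{proof}
By Lemma \ref{lem:descent}, each of the finitely many equilibria $e\in\bar D$ is joined to $O$ by a path of action less than $V(z^*,O)+\delta/2$. By Lemma \ref{lem:perturb} there is $r>0$ such that this path can be shifted to start at any point of $B(e,r)$, with the same bound on the action and with endpoint at distance at least $r$ from $O^c$.

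Let $B(0,R)$ contain $D$ in the first case, and the free orbits from $K$ in the second. Apply Lemma \ref{lem:meander} to $\bar D\cap\bar B(0,R+1)$ with radius $r$, to obtain $T_1$ and $\eta$. The free orbit from $z\in K$ either reaches distance $\eta$ from $\bar D$ by time $T_1$, or else visits some $B(e,r)$ during $[1,T_1]$. In the first event we stop it. In the second we continue it by the shifted path. The resulting paths have uniformly bounded norms and durations. Proposition \ref{prop:LD}(1), with tubes of width $r\wedge\eta$, gives the claim.
\end{proof}

For bounded $D$, take $O=\bar D^c$ and use the Markov property at multiples of $T$. This gives
\begin{equation}\label{eq:upper}
\limsup_{\epsilon\to0}\epsilon^2\log\sup_{z\in D}\ex_z[\tau]\le\Vu .
\end{equation}
This is the upper bound in Theorem \ref{thm:main}(2). The one in (1) follows by Markov's inequality.

\subsection{Exit time lower bound}
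In this subsection $D$ is bounded and $e_1=z^*,e_2,\dots,e_n$ are the equilibria in $\bar D$. For small $\rho>0$ define the return times
\[
\vartheta_0=0,\qquad\vartheta_{k+1}=\inf\{t\ge\vartheta_k+1:Z(t)\in\bar B(z^*,\rho)\}.
\]
For $z\in D$ and closed $G\subset\partial D$, put
\[
q(z,G)=\sup_{y\in\bar B(z,\rho)}\pr_y[\tau\le\vartheta_1,\ Z(\tau)\in G],\qquad
\Lambda_\rho(z,G)=-\limsup_{\epsilon\to0}\epsilon^2\log q(z,G).
\]
An excursion may linger near the saddle points for a time that is unbounded in $\epsilon$. The next lemma shows that its cost is nevertheless that of a single path.

\begin{lem}\label{lem:excursion}
Fix $z\in D$, a closed set $G\subset\partial D$ and $s>0$. There are $C,\rho_0>0$ with the following property. If $\rho<\rho_0$ and $\Lambda_\rho(z,G)<s$, then there is a path $\phi$ from $z$ with $I(\phi)\le s+C\rho$ that ends within $C\rho$ of $G$ and satisfies
\begin{equation}\label{eq:nearD}
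\dist(\phi(t),D)\le C\rho\sum_{j=0}^ke^{-\theta|t-t_j|}
\end{equation}
for some $k\le n$ and some times $t_0,\dots,t_k$.
\end{lem}

\begin{proof}
Let $B_0=\bar B(z,\rho)$, $B_i=\bar B(e_i,\rho)\cap D$ for $1\le i\le n$, and $B_{n+1}=G$. Take $\rho_0\le1$ so small that $B_0\subset D$ and $B_1,\dots,B_n$ are disjoint. Define $\zeta_0=0$ and
\[
\zeta_{l+1}=\tau\wedge\inf\Big\{t\ge\zeta_l+1:Z(t)\in\bigcup_{i=1}^n\bar B(e_i,\rho)\Big\}.
\]
For $0\le i\le n$ and $1\le j\le n+1$, put $p_{ij}=\sup_{y\in B_i}\pr_y[Z(\zeta_1)\in B_j]$ and $c_{ij}=-\limsup_{\epsilon\to0}\epsilon^2\log p_{ij}\ge0$.

\emph{Step 1: Erasing loops.} Fix $\delta>0$. Apply Lemma \ref{lem:reach} with $O=\bar D^c\cup B(z^*,\rho)$, for which $V(z^*,O)=0$. By the Markov property, for some $c>0$ and small $\epsilon$,
\[
\sup_{y\in D}\pr_y[\tau\wedge\vartheta_1>e^{2\delta/\epsilon^2}]\le\exp(-ce^{\delta/\epsilon^2}).
\]
Now suppose that $\tau\le e^{2\delta/\epsilon^2}$ and $Z(\tau)\in G$. Let $m$ be the first index with $\zeta_m=\tau$, so that $m-1\le e^{2\delta/\epsilon^2}$. Give step $0$ the label $0$ and step $m$ the label $n+1$. Give each intermediate step $l$ the label $i\in\{1,\dots,n\}$ for which $Z(\zeta_l)\in B_i$.

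Set $l_0=i_0=0$. Recursively, let $i_{a+1}$ be the label of step $l_a+1$, and let $l_{a+1}$ be the last step with that label. This yields a chain of distinct labels $0=i_0,i_1,\dots,i_{k+1}=n+1$ with $k\le n$, and steps $l_0<\dots<l_k<m$, such that
\[
Z(\zeta_{l_a})\in B_{i_a},\qquad Z(\zeta_{l_a+1})\in B_{i_{a+1}},\qquad0\le a\le k .
\]
For given labels and steps, the strong Markov property bounds the probability of this event by $\prod_ap_{i_ai_{a+1}}$. There are finitely many chains and at most $e^{2n\delta/\epsilon^2}$ choices of steps. Since $\delta$ is arbitrary, some chain satisfies $\sum_ac_{i_ai_{a+1}}\le\Lambda_\rho(z,G)<s$.

\emph{Step 2: Building the path.} By Lemma \ref{lem:meander}, applied to $\bar D$ with radius $\rho/2$, and Proposition \ref{prop:LD}(2), there is $T$ with $\sup_{y\in D}\pr_y[\zeta_1>T]\le e^{-(s+1)/\epsilon^2}$ for small $\epsilon$. Put $\eta=\rho e^{-\theta(n+1)T}$. For each link $(i,j)$ of the chain there is a path from $B_i$, of duration at most $T$ and action at most $c_{ij}+\rho$, that stays within $\eta$ of $D$ and ends within $\eta$ of $B_j$. Indeed, otherwise Proposition \ref{prop:LD}(2) would give $c_{ij}\ge(s+1)\wedge(c_{ij}+\rho)$.

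Concatenate these paths. The resulting broken path starts within $\rho$ of $z$ and has jumps of size at most $3\rho$ at times $t_1,\dots,t_k$. At time $t$ it is within $\eta\le\rho e^{-\theta t}$ of $D$. Lemma \ref{lem:perturb}, with $f=0$, turns it into the required path from $z$, where $t_0=0$. The constant in that lemma does not depend on $T$, so $C$ does not depend on $\rho$.
\end{proof}

Take $z=z^*$ and let $\rho\to0$. By compactness of paths, the endpoints of the paths in Lemma \ref{lem:excursion} accumulate at a point of $G$. Proposition \ref{prop:V}(3) therefore gives
\begin{equation}\label{eq:Lambda}
\liminf_{\rho\to0}\Lambda_\rho(z^*,G)\ge V(z^*,G).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3) for bounded $D$]
Decompose according to the last return time before $\tau$. Since $\vartheta_k\ge k$, the strong Markov property gives
\begin{align}
\pr_z[\tau\le t]&\le\pr_z[\tau\le\vartheta_1]+t\,q(z^*,\partial D),\label{eq:ren1}\\
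\pr_z[Z(\tau)\in G]&\le\pr_z[\tau\le\vartheta_1,\ Z(\tau)\in G]+\ex_z[\tau]\,q(z^*,G).\label{eq:ren2}
\end{align}
For $z\in D_0$ and fixed $\rho$, convergence to the free orbit gives $\pr_z[\tau\le\vartheta_1]\to0$. The lower bound in (1) follows from \eqref{eq:Lambda} and \eqref{eq:ren1}, with $t=e^{(\Vl-\delta)/\epsilon^2}$ and $\rho$ small. It implies the lower bound in (2). Part (3) follows from \eqref{eq:upper}, \eqref{eq:Lambda} and \eqref{eq:ren2}.
\end{proof}

\subsection{Matching bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}(4)]
Let $y\in\partial D$ with $V(z^*,y)<\infty$, so that $y\in\h$. Let $O$ be as in the cone condition, and choose $v\in O\cap\h$. For small $a>0$ the open set $y+aO$ misses $\bar D$. By Proposition \ref{prop:V}(1),
\[
\Vu\le\limsup_{a\downarrow0}V(z^*,y+av)\le V(z^*,y).
\]
Taking the infimum over $y$ gives $\Vu\le\Vl$.
\end{proof}

\begin{rem}
The regularity notion of \cite[Definition 7.1]{GSS} asks for a cheap immediate exit starting from $y$, which can fail even for convex domains. The proof above instead alters the path during the unit of time before it reaches $y$. An exterior segment condition is used for the same purpose in \cite{CS2}, for cylinders and additive noise. Some condition on $\partial D$ is necessary: deleting from $D$ one point that is close to $z^*$ in $\h$ makes $\Vl$ arbitrarily small and leaves $\Vu$ unchanged.
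\end{rem}

\subsection{Exit shape asymptotics}
For $z\in D$ and $y\in\partial D$ define
\[
\Vt(z,y)=\lim_{\eta\downarrow0}\,\inf\{I(\phi):\phi\text{ is a path in }D\text{ from }z\text{ to }B(y,\eta)\}.
\]
This function is lower semicontinuous in $y$. For bounded $D$, its sublevel sets are compact by compactness of paths, and $\Vt(z^*,y)\ge V(z^*,y)\ge\Vl$ by Proposition \ref{prop:V}(3).

\begin{thm}[Large deviations of the exit shape]\label{thm:shape}
Let Assumptions \ref{A1} and \ref{A2} hold, with $D$ bounded and convex, and let $z\in D_0$. Under $\pr_z$, the exit shape $Z(\tau_D)$ satisfies the large deviation principle on $\partial D$ with speed $\epsilon^{-2}$ and good rate function
\[
J_z(y)=\min\big\{\Vt(z,y),\ \Vt(z^*,y)-V(z^*,\partial D)\big\}.
\]
\end{thm}

\begin{proof}
Let $\psi=Z_z^0$, and choose $r>0$ with $B(\psi(t),r)\subset D$ for all $t$. We deform paths towards or away from $\psi$. Let $\phi=(u,\partial_tu)$ be a path from $z$ with control $h$, let $w=\Pi_1(\phi-\psi)$, and let $g\in H^2(\R)$ be smooth. Set
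\[
\phi_g=\phi-(gw,\partial_t(gw))=(1-g)\phi+g\psi-g'\cdot(0,w).
\]
Then $\phi_g=\phi+\K f$, where
\[
f=-g\,[b(u)-b(\Pi_1\psi)+\sigma(u)h]-2g'\partial_tw-(g''+\alpha g')w .
\]
For paths of bounded norm and action, $\phi-\psi$ is bounded in $\h$ by \eqref{eq:smooth}. Lemma \ref{lem:perturb} then shows that, if $|g|_{H^2}\le1$, the function $\phi_g$ is a path from $z$ and
\begin{equation}\label{eq:deform}
\sup_t|\phi_g(t)-\phi(t)|_\e+|I(\phi_g)-I(\phi)|\le C|g|_{H^2}.
\end{equation}

\emph{Upper bound.} Let $\phi$ be the path of Lemma \ref{lem:excursion}, and take $g(t)=A\rho\sum_j\sech(\mu(t-t_j))$ with $A\ge1$ and $0<\mu\le\theta$. Then $|g'|\le\mu g$ and $|g|_{H^2}\le C_{A,\mu}\rho$. By \eqref{eq:nearD} we can write $\phi(t)=d+v$ with $d\in D$ and $|v|_\e\le Cg(t)/A$. For small $\rho$ we have $g\le1$, and
\[
\phi_g(t)=(1-g(t))d+g(t)(\psi(t)+v'),\qquad|v'|_\e\le C(A^{-1}+\mu).
\]
Choose $A$ and $\mu$, independently of $\rho$, so that $|v'|_\e<r$. By convexity $\phi_g$ stays in $D$. Letting $\rho\to0$, we deduce from \eqref{eq:deform} and compactness of paths that
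\[
\liminf_{\rho\to0}\Lambda_\rho(z,G)\ge\inf_{y\in G}\Vt(z,y)
\]
for closed $G\subset\partial D$. The same holds with $z^*$ in place of $z$. Insert both bounds in \eqref{eq:ren2}, and use \eqref{eq:upper} and $\Vu=\Vl$. This gives $\limsup_{\epsilon\to0}\epsilon^2\log\pr_z[Z(\tau)\in G]\le-\inf_GJ_z$.

\emph{Lower bound.} Fix $y\in\partial D$ and $\eta,\delta>0$, and suppose $\Vt(z,y)<\infty$. Take paths $\phi_n$ in $D$ from $z$, of durations $T_n$, with $\phi_n(T_n)\to y$ and $I(\phi_n)\to\Vt(z,y)$. By equicontinuity there is $t_*>0$ such that, for large $n$, $T_n>t_*$ and $\phi_n$ stays in $B(y,\eta/2)$ on $[T_n-t_*,T_n]$. Deform $\phi_n$ by $g(t)=-a\chi((t-T_n)/t_*)$. The new endpoint is $\phi_n(T_n)+a(\phi_n(T_n)-\psi(T_n))$.

The point $y+a(y-\psi(T_n))$ has distance at least $ar$ from $D$. Otherwise $y$ would be a convex combination of a point of $D$ and a point of $B(\psi(T_n),r)$. Choose $a$ small and then $n$ large. We obtain a path from $z$, of action less than $\Vt(z,y)+\delta$, that first stays in $D$, then stays in $B(y,\eta)$, and ends in $\bar D^c$. Every continuous trajectory close enough to it leaves $D$ through $B(y,\eta)$. By Proposition \ref{prop:LD}(1),
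\[
\liminf_{\epsilon\to0}\epsilon^2\log\pr_z[Z(\tau)\in B(y,\eta)]\ge-\Vt(z,y).
\]

If $\Vt(z^*,y)<\infty$, perform the same construction from $z^*$ and shift the initial point by Lemma \ref{lem:perturb}. This gives $T$ such that, for all small $\rho$ and then small $\epsilon$,
\[
\inf_{z'\in\bar B(z^*,\rho)}\pr_{z'}[\tau\le T,\ Z(\tau)\in B(y,\eta)]\ge p:=e^{-(\Vt(z^*,y)+2\delta)/\epsilon^2}.
\]
At most $T+1$ of the events $\{\vartheta_k<\tau\le\vartheta_k+T\}$ occur together. Moreover, $\pr_z[\vartheta_k<\tau]\ge\pr_z[\vartheta_1<\tau](1-q(z^*,\partial D))^{k-1}$. Therefore
\[
(T+1)\,\pr_z[Z(\tau)\in B(y,\eta)]\ge p\sum_{k\ge1}\pr_z[\vartheta_k<\tau]\ge\frac{p\,\pr_z[\vartheta_1<\tau]}{q(z^*,\partial D)} .
\]
Since $\pr_z[\vartheta_1<\tau]\to1$, \eqref{eq:Lambda} shows that the lower limit above is also at least $\Vl-\Vt(z^*,y)$.
\end{proof}

\begin{rem}
The term $\Vt(z,y)$ accounts for exits that precede the first return near $z^*$. It is absent from the upper bound in \cite[Theorem 7.3(2)]{GSS}, but it cannot be dropped. Indeed, if $z\notin\h$, then paths from $z$ never enter $\h$. At the point $y$ where one of them first meets $\partial D$, we have $\Vt(z,y)<\infty=\Vt(z^*,y)$.
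\end{rem}

\section{Global solutions, unbounded domains and transitions}\label{sec:global}

Assumption \ref{A3} holds throughout this section, and $\kappa,\beta$ are given by \eqref{eq:beta}.

\subsection{Global well-posedness and recurrence}

\begin{thm}\label{thm:global}
Under Assumptions \ref{A1} and \ref{A3} there are constants $T,C_*>0$ and a Borel function $\cN:\e\to[1,\infty]$, finite on $\e^\beta$, with the following properties. If $\cN(z)<\infty$ and $\epsilon\in[0,1]$, then $\pr_z[\tau_\infty=\infty]=1$ and
\begin{equation}\label{eq:drift}
\ex_z[\cN(Z(T))]\le\tfrac12\cN(z)+C_* .
\end{equation}
The free orbits from each sublevel set of $\cN$ are uniformly bounded in $\e$.
\end{thm}

The proof does not use the positivity of $\sigma$. Since $\epsilon$ can be absorbed into $\sigma$, global existence holds for every noise intensity.

Rescaling space and time by the same factor, we assume $\ell=\pi$. We extend positions, velocities and forces oddly to $\T=\R/2\pi\mathbb{Z}$, so that $\hat v$ is extended evenly. Let $\varsigma(x)=\operatorname{sgn}(\sin x)$ and $d(x)=\dist(x,\pi\mathbb Z)$, and let $b_o,b_e$ be the odd and even parts of $b$. The odd extension of $b(u)$ is
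\[
\bb(u)=b_o(u)+\varsigma\,b_e(u).
\]

For $M\ge1$ let $P_M$ be the Fourier multiplier with symbol $\chi(j/M)$, and let $Q_M=\mathrm{Id}-P_M$. For every $k$, the kernel of $P_M$ is bounded by $C_kM(1+M|x|)^{-k}$ on $[-\pi,\pi]$. Hence the operators $P_M$ are uniformly bounded on $\e$ and on each $L^p$, and
\begin{equation}\label{eq:jackson}
|Q_Mz|_\e\le CM^{-\nu}|z|_{\e^\nu}\quad(0<\nu\le1),\qquad|Q_M\varsigma|\le C_k(1+Md)^{-k}.
\end{equation}
They commute with $S(t)$, and $Q_1$ is the identity on $\e$. Put $\bb_M(u)=b_o(u)+(P_M\varsigma)b_e(u)$. If $u$ is an odd trigonometric polynomial of degree at most $M$, then $\bb_M(u)$ is one of degree at most $\gamma M$.

We measure forces along light rays, by
\[
\|f\|_t=\max_\pm\,\sup_{x\in\T}\int_0^t|f(s,x\pm s)|\,ds .
\]
The following linear estimates are proved in Appendix \ref{app:linear}.

\begin{lem}\label{lem:linear}
Fix $T>0$.
\begin{enumerate}
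\item For bounded Borel $f$, odd in $x$, and $t\le T$, we have $|\K f(t)|_{\e^1}\le C_T\|f\|_t$.
\item Let $\Sigma$ be a predictable random field with $|\Sigma|\le|\sigma|_\infty$, and let $\Gamma(t)=\int_0^tS(t-s)(0,\Sigma(s)\,dW(s))$. Then $\ex\sup_{t\le T}|\Gamma(t)|^p_{\e^\beta}\le C_{p,T}$ for every $p<\infty$.
\end{enumerate}
\end{lem}

For $N\ge1$ define
\begin{gather*}
c_N(M)=N^\kappa M^{-\beta}+\Big(\frac{N^{1-\kappa}}M\Big)^{3/\kappa},\qquad|z|_N=\sup_{M\ge1}\frac{|Q_Mz|_\e}{c_N(M)},\\
\cG_N=\big\{z\in\e:|z|_N\le1,\ E(P_Nz)\le N^{1+3\kappa}\big\}.
\end{gather*}
The two terms of $c_N$ allow for a rough part of moderate size and for a large part that lives below frequency $N^{1-\kappa}$. The sets $\cG_N$ are closed, and
\begin{equation}\label{eq:normN}
|z|_N\le CN^{-\kappa}|z|_{\e^\beta},\qquad|S(t)z|_N\le C_Se^{-\theta t}|z|_N,\qquad|z|_{N/2}\le2^{3/\kappa}|z|_N .
\end{equation}

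\begin{prop}\label{prop:step}
There are $T,C,N_0$ such that, for all $N\ge N_0$, $z\in\cG_N$ and $\epsilon\in[0,1]$,
\[
\pr_z\Big[\tau_\infty>T,\ \sup_{t\le T}|Z(t)|_N\le C,\ Z(T)\in\cG_{N/2}\Big]\ge1-CN^{-2}.
\]
\end{prop}

\begin{proof}
We fix $T$ at the end. Constants $C$ may depend on $T$, but not on $N,z,\epsilon$, and $N$ is large. Write $w=P_Nu$, so that $P_NZ=(w,w_t)$, and put $A=N^{1+4\kappa}$. Let $\tau_*$ be the minimum of $T$ and the first time at which one of the inequalities
\begin{equation}\label{eq:boot}
E(P_NZ(t))<A,\qquad\|(1+|u|)^{\gamma+1}\|_t<A,\qquad|u(t)-w(t)|_\infty<1
\end{equation}
fails. The three quantities are continuous in $t$, and the inequalities hold at $t=0$. They bound $|u|_\infty$, so $\tau_*<\tau_\infty$. All estimates below are for $t\le\tau_*$.

With $\Sigma=\epsilon\sigma(u)\mathbf 1_{\{t<\tau_\infty\}}$ and $\Gamma$ as in Lemma \ref{lem:linear}, we have
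\begin{equation}\label{eq:mild}
Z(t)=S(t)z+\Gamma(t)+\K\bb(u)(t).
\end{equation}
The event $\Omega_1=\{\sup_{t\le T}|\Gamma(t)|_{\e^\beta}\le N^{\kappa/2}\}$ has probability at least $1-CN^{-2}$.

\smallskip\emph{Step 1: The boundary.} By \eqref{eq:boot} and the Cauchy--Schwarz inequality,
\[
1+|u|+|w|\le C\big(1+(Ad)^{1/2}\big)\le C(1+A/M)^{1/2}(1+Md)^{1/2}.
\]
Let $M\ge N^{1-2\kappa}/(4\gamma)$. Then $(1+A/M)^{\gamma/2}\le CN^{3\kappa\gamma}\le CN^{3/10}$, and \eqref{eq:jackson} gives
\begin{equation}\label{eq:boundary}
|\bb(u)-\bb_M(u)|+|\bb(w)-\bb_M(w)|\le CN^{3/10}(1+Md)^{-2}.
\end{equation}
Both the $L^1(\T)$ norm and the norm $\|\cdot\|_t$ of the right side are at most $CN^{3/10}/M\le CN^{-1/2}$.

\smallskip\emph{Step 2: High frequencies.} We work on $\Omega_1$. By \eqref{eq:normN}, \eqref{eq:mild} and Lemma \ref{lem:linear}(1), the quantity $m=\sup_{t\le\tau_*}|Z(t)|_N$ is finite. If $M<N^{1-2\kappa}$, then $c_N(M)\ge N^3$, and so
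\[
|Q_M\K\bb(u)(t)|_\e\le C\|\bb(u)\|_t\le CA\le CN^{-1}c_N(M).
\]

Now let $M\ge N^{1-2\kappa}$ and $M'=M/(2\gamma)$. The norm $\|\cdot\|_t$ is invariant under spatial translations, and $(\gamma-1)/(\gamma+1)=1-20\kappa$. So the inequalities of Jensen and H\"older, together with \eqref{eq:boot}, give
\[
\|(1+|u|+|P_{M'}u|)^{\gamma-1}\|_t\le CA^{1-20\kappa}\le CN^{1-16\kappa}.
\]
The function $g=\bb_{M'}(P_{M'}u)$ has degree at most $M/2$, so $Q_M\K g=0$. Also $|u-P_{M'}u|_\infty\le mc_N(M')\le Cmc_N(M)$. By \eqref{eq:jackson}, Lemma \ref{lem:linear}(1), Step 1 and the mean value theorem,
\begin{align*}
|Q_M\K\bb(u)(t)|_\e&\le\frac CM\|\bb(u)-g\|_t\le\frac CM\big(1+N^{1-16\kappa}mc_N(M)\big)\\
&\le C\big(N^{-\kappa}+N^{-14\kappa}m\big)c_N(M).
\end{align*}
Inserting both cases in \eqref{eq:mild} gives $|Z(t)|_N\le C_Se^{-\theta t}+CN^{-\kappa/2}(1+m)$. For large $N$ it follows that $m\le C_S+1$ and
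\begin{equation}\label{eq:high}
|Z(t)|_N\le C_Se^{-\theta t}+CN^{-\kappa/2}.
\end{equation}
In particular, with $L=N/(4\gamma)$ and $\lambda=N^{2\kappa-1/2}$,
\begin{equation}\label{eq:tail}
|Q_LZ(t)|_\e+|Q_NZ(t)|_\e\le C\lambda .
\end{equation}

\smallskip\emph{Step 3: The truncation error.} Let $\cR=P_N\bb(u)-\bb(w)$. We claim that on $\Omega_1$, for every trigonometric polynomial $a$ of degree at most $N/4$ with $|a|_\infty\le1$,
\begin{equation}\label{eq:comm}
\Big|\int_\T aw_t\cR\,dx\Big|+\Big|\int_\T w\cR\,dx\Big|\le CN .
\end{equation}
Put $y=P_Lu=P_Lw$. Bernstein's inequalities, \eqref{eq:boot} and \eqref{eq:tail} give
\[
|w_t|_\infty+|y_t|_\infty\le C(NA)^{1/2}=CN^{1+2\kappa},\qquad|w_t-y_t|_\infty\le CN\lambda .
\]
Moreover, $u,w,y$ differ from one another by at most $C\lambda$, and $\int_\T(1+|w|)^{\gamma-1}dx\le CN^{1-16\kappa}$.

Let $\cR_1=P_N\bb_L(u)-\bb_L(w)$. By Step 1, $|\cR-\cR_1|_{L^1}\le CN^{-1/2}$, so it suffices to prove \eqref{eq:comm} for $\cR_1$. Since $P_N$ fixes $\bb_L(y)$, we have
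\[
\cR_1=P_N[\bb_L(u)-\bb_L(y)]-[\bb_L(w)-\bb_L(y)],\qquad|\cR_1|_{L^1}\le CN^{1-16\kappa}\lambda .
\]
Both $|w|_\infty$ and $|w_t-y_t|_\infty$ are at most $CN^{1/2+2\kappa}$. Hence $\int w\cR_1$ and $\int a(w_t-y_t)\cR_1$ are $O(N^{1-12\kappa})$.

For the remaining term we use orthogonality. Put $\bb_L'(y)=b_o'(y)+(P_L\varsigma)b_e'(y)$. Both $ay_t$ and $ay_t\bb_L'(y)$ have degree at most $N/2$. The first is therefore fixed by $P_N$, and the second is orthogonal to $u-w=Q_Nu$. Thus
\[
\int_\T ay_t\cR_1\,dx=\int_\T ay_t\big[\bb_L(u)-\bb_L(w)-\bb_L'(y)(u-w)\big]dx .
\]
The bracket is bounded by $C\lambda^2(1+|w|)^{\gamma-1}$. So the integral is bounded by $CN^{1+2\kappa}\lambda^2N^{1-16\kappa}=CN^{1-10\kappa}$, which proves \eqref{eq:comm}.

\smallskip\emph{Step 4: The energy.} Let $\varphi_k(x)=\sqrt{2/\pi}\sin kx$. The finite-dimensional process $w$ satisfies
\[
dw_t=(w_{xx}-\alpha w_t+\bb(w)+\cR)\,dt+dY,\qquad Y(t)=\sum_k\chi(k/N)\varphi_k\int_0^t\langle\Sigma\varphi_k,dW\rangle_H .
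\]
By Bessel's inequality, $d\langle Y(x)\rangle\le CN\,dt$ for each $x$. Likewise, for predictable $f$, the martingale $\int_0^t\int_\T f\,dY\,dx$ has quadratic variation at most $C\int_0^t|f|_{L^2}^2ds$. If $|f|_{L^2}^2\le CA$ up to $\tau_*$, the exponential martingale inequality gives
\begin{equation}\label{eq:mart}
\pr_z\Big[\sup_{t\le\tau_*}\Big|\int_0^t\!\!\int_\T f\,dY\,dx\Big|>N\Big]\le2\exp(-N^{1-4\kappa}/C).
\end{equation}
We apply this below to $O(N)$ integrands $f$, specified in advance. Let $\Omega_2$ be the event that all these martingales are bounded by $N$ up to $\tau_*$. It has probability at least $1-CN^{-2}$. From now on we work on $\Omega_1\cap\Omega_2$.

Let $\mathsf e=\frac12w_t^2+\frac12w_x^2+F(\varsigma w)$, so that $\int_\T\mathsf e\,dx=2E(P_NZ)$. Choose $\mu\in(0,\alpha/2]$ so small that
\[
X=\int_\T\Big(\mathsf e+\mu ww_t+\frac{\mu\alpha}2w^2\Big)dx
\]
lies between $E(P_NZ)$ and $4E(P_NZ)$. By It\^o's formula, the drift of $X$ is
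\[
\int_\T\big[-(\alpha-\mu)w_t^2-\mu w_x^2+\mu w\bb(w)+(w_t+\mu w)\cR\big]dx+O(N),
\]
and its martingale part has integrand $f=w_t+\mu w$. Assumption \ref{A3} gives $w\bb(w)\le C-F(\varsigma w)$. By \eqref{eq:comm}, the drift is thus at most $-c_0X+CN$, with $c_0>0$ independent of $T$. Gr\"onwall's inequality, applied to $X$ minus its martingale part, yields
\begin{equation}\label{eq:Edecay}
E(P_NZ(t))\le4e^{-c_0t}N^{1+3\kappa}+CN .
\end{equation}

\smallskip\emph{Step 5: The flux.} Let $\Phi\ge0$ be the Fej\'er kernel of degree $\lfloor N/4\rfloor$, with integral $1$. Then $\Phi(x)\ge cN$ for $|x|\le1/N$. For $x_j=j/N$, $0\le j\le2\pi N+1$, let
\[
a_j(x)=\int_0^x\Big(\Phi(x'-x_j)-\frac1{2\pi}\Big)dx' .
\]
This is a trigonometric polynomial of degree at most $N/4$ with $|a_j|_\infty\le1$. By It\^o's formula and an integration by parts, the drift of $\int_\T a_j(x\mp t)\,\mathsf e\,dx$ is
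\[
\mp\int_\T a_j'(x\mp t)(\mathsf e\pm w_tw_x)\,dx+\int_\T a_j(x\mp t)\,w_t(\cR-\alpha w_t)\,dx+O(N).
\]
Its martingale part has integrand $f=a_j(x\mp t)w_t$. Note that $cw^{\gamma+1}\le F(\varsigma w)\le\mathsf e\pm w_tw_x\le2\mathsf e$. Integrate in time. By \eqref{eq:comm}, \eqref{eq:Edecay} and the definition of $\Omega_2$, every term except the one containing $\Phi$ is $O(N^{1+3\kappa})$. Hence
\[
N\int_{|x-x_j|\le1/N}\Psi_\pm(x)\,dx\le CN^{1+3\kappa},\qquad\text{where }\ \Psi_\pm(x)=\int_0^{\tau_*}w(t,x\pm t)^{\gamma+1}dt .
\]
Since $\gamma+1$ is even, $\Psi_\pm$ is a nonnegative trigonometric polynomial of degree at most $(\gamma+1)N$. By Bernstein's inequality, it is at least half its maximum within distance $1/(2(\gamma+1)N)$ of a maximum point. That neighborhood lies in one of the intervals $|x-x_j|\le1/N$. So $|\Psi_\pm|_\infty\le CN^{1+3\kappa}$. As $|u-w|\le1$, we conclude that
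\begin{equation}\label{eq:flux}
\|(1+|u|)^{\gamma+1}\|_{\tau_*}\le CN^{1+3\kappa}.
\end{equation}

\smallskip\emph{Step 6: Conclusion.} For large $N$, the bounds \eqref{eq:Edecay}, \eqref{eq:flux} and \eqref{eq:tail} show that all inequalities in \eqref{eq:boot} still hold at $\tau_*$. Thus $\tau_*=T$ on $\Omega_1\cap\Omega_2$. Since $P_{N/2}=P_{N/2}P_N$, we have $E(P_{N/2}Z)\le C_1E(P_NZ)$ with $C_1$ independent of $N$ and $T$. Fix $T$ so large that
\[
2^{3/\kappa}C_Se^{-\theta T}\le\tfrac12,\qquad4C_1e^{-c_0T}\le2^{-2-3\kappa}.
\]
Then \eqref{eq:normN}, \eqref{eq:high} and \eqref{eq:Edecay} give $Z(T)\in\cG_{N/2}$ for large $N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:global}]
In this proof $n$, $N$ and $N_0$ are powers of $2$, and $N_0$ is so large that $CN_0^{-2}<1$ in Proposition \ref{prop:step}. Define
\[
\cN(z)=\inf\{n\ge N_0:z\in\cG_N\text{ for all }N\ge n\}.
\]
If $z\in\e^\beta$, then $|z|_N\to0$ and $E(P_Nz)=O(N^{2-2\beta})=O(N^{1+2\kappa})$. So $\cN(z)<\infty$.

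Let $\cN(z)<\infty$. Proposition \ref{prop:step} applies to every $N\ge\cN(z)$, so $\tau_\infty>T$ almost surely. Let $N^*$ be the supremum of those $N\ge\cN(z)$ for which $Z(T)\notin\cG_{N/2}$, with $N^*=0$ if there are none. Then $\ex_z[N^*]\le\sum_NN\cdot CN^{-2}\le2C$, and
\[
\cN(Z(T))\le\max\{N_0,\ \cN(z)/2,\ N^*\}.
\]
This proves \eqref{eq:drift}, and global existence follows by the Markov property. For $\epsilon=0$ the event in Proposition \ref{prop:step} is deterministic and has positive probability, so it occurs. Hence $\cN(Z^0_z(jT))\le\cN(z)$ for all $j$. The last assertion follows from $|\cdot|_\e\le c_N(1)|\cdot|_N$.
\end{proof}

\subsection{Exit from unbounded domains}\label{sec:unbounded}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)--(3) for unbounded $D$]
By \eqref{eq:energy} we can choose $R$ so that $B(0,R)$ contains $z^*$ and the free orbit from $z$, and $V(z^*,\partial B(0,R))>\Vu$. The bounded domain $D'=D\cap B(0,R)$ satisfies Assumption \ref{A2}, and
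\[
\Vl\le V(z^*,\partial D')\le V(z^*,\e\setminus\overline{D'})\le\Vu .
\]
Part (3) for $D'$, applied to $\partial D'\cap\partial B(0,R)$, shows that $\pr_z[\tau_{D'}=\tau_D]\to1$. Parts (1) and (3) for $D$ now follow from those for $D'$. Part (1) implies the lower bound in (2).

For the upper bound in (2), let $z\in\e^\beta$ and $\delta>0$. Put $K=D\cap\{\cN\le8C_*\}$ and $p=e^{-(\Vu+\delta)/\epsilon^2}$. By Theorem \ref{thm:global} and Lemma \ref{lem:reach}, there is a multiple $T'$ of $T$ with $\inf_{y\in K}\pr_y[\tau\le T']\ge p$ for small $\epsilon$. By the Markov property,
\[
p\sum_{j\ge0}\pr_z[\tau>jT',\ Z(jT')\in K]\le\sum_{j\ge0}\pr_z[jT'<\tau\le(j+1)T']\le1 .
\]
Let $s_n=\sum_{j=0}^n\pr_z[\tau>jT']$ and $m_j=\ex_z[\cN(Z(jT'));\tau>jT']$. Iterating \eqref{eq:drift} gives $m_{j+1}\le\frac12m_j+2C_*\pr_z[\tau>jT']$. Hence $\sum_{j\le n}m_j\le2\cN(z)+4C_*s_n$. Splitting each term of $s_n$ according to whether $Z(jT')\in K$, we obtain
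\[
s_n\le\frac1p+\frac{2\cN(z)+4C_*s_n}{8C_*}.
\]
Therefore $\ex_z[\tau]\le T'\sup_ns_n\le T'\big(2/p+\cN(z)/(2C_*)\big)$. Since $\delta$ is arbitrary, the proof is complete.
\end{proof}

\subsection{Transitions between wells}
Let $z_0=z^*,z_1,\dots,z_k$ be all the wells, and suppose $k\ge1$. Let $\mathcal B$ be the union of the basins of $z_1,\dots,z_k$. Let $U_*$ be the infimum of $\max U$ over continuous curves in $H_0^1$ that join $x^*$ to another local minimizer of $U$.

\begin{thm}[Transition times]\label{thm:transition}
Let Assumptions \ref{A1}--\ref{A3} hold, and suppose that $\partial D\subset\bar{\mathcal B}$. Then
\[
\Vl=\Vu=V_*:=\min_{1\le j\le k}V(z^*,z_j).
\]
Consequently $\epsilon^2\log\tau_D\to V_*$ in $\pr_z$-probability for $z\in D_0$, and $\epsilon^2\log\ex_z[\tau_D]\to V_*$ for $z\in D_0\cap\e^\beta$. If $\sigma$ is constant, then
\[
V_*=\frac{2\alpha}{\sigma^2}\big(U_*-U(x^*)\big).
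\]
\end{thm}

By Lemma \ref{lem:stable}, the theorem applies to $D=\e\setminus\bigcup_{j\ge1}\bar B(z_j,r)$ for small $r$, and to $D=\e\setminus\bar{\mathcal B}$. In both cases $D_0$ is the whole basin of $z^*$. An example with several wells is $b(u)=u-u^\gamma$, for any odd $\gamma\ge3$ and any $\ell>\pi$.

\begin{proof}
For $0\le j\le k$, let $A_j$ be the set of $y\in\h$ from which there are paths with actions tending to $0$ and endpoints tending to $z_j$ in $\e$. Such paths are uniformly bounded by \eqref{eq:energy}. So $A_j$ is closed in $\h$ by Lemma \ref{lem:perturb}, and Proposition \ref{prop:V}(3) gives
\begin{equation}\label{eq:Aj}
V(z^*,z_j)\le V(z^*,y),\qquad y\in A_j .
\end{equation}
Lemma \ref{lem:descent}, with $O=\bigcup_{j\ge0}B(z_j,\rho)$ and $\rho\to0$, shows that the sets $A_j$ cover $\h$.

Let $y\in\partial D\cap\h$. For some $j\ge1$ there are points $y_n$ in the basin of $z_j$ with $y_n\to y$ in $\e$. Choose $R$ so that all paths from $y$ of action at most $1$ stay in $B(0,R-1)$. Consider $\phi_n=Z^0_{y_n}+S(\cdot)(y-y_n)$. As long as $Z_{y_n}^0$ stays in $\bar B(0,R)$, Lemma \ref{lem:perturb} shows that $\phi_n$ is a path from $y$ of action $O(|y-y_n|_\e)$. For large $n$ it follows that $Z^0_{y_n}$ never reaches $\partial B(0,R)$. Since $\phi_n(t)\to z_j$ as $t\to\infty$, we conclude that $y\in A_j$. By \eqref{eq:Aj}, $V_*\le\Vl$. Also $\Vu\le V_*$, because $z_1,\dots,z_k\in\bar D^c$. This proves the first assertion, and the limits follow from Theorem \ref{thm:main}.

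Now let $\sigma$ be constant. The position of a path from $z^*$ to $z_j$, $j\ge1$, is a continuous curve in $H_0^1$, so the energy along the path reaches at least $U_*$. By \eqref{eq:energy}, $V_*\ge\frac{2\alpha}{\sigma^2}(U_*-U(x^*))$.

For the converse we reverse time, as is usual for gradient systems \cite{FW,CS1}. Take any curve in the definition of $U_*$ and give it zero velocity. It is connected, it is covered by the closed sets $A_0$ and $A_1\cup\dots\cup A_k$, and it meets both. So it contains a point $y=(x,0)$ of their intersection. If $\phi=(u,\partial_tu)$ is a path from $y$ of duration $T$ with control $h$, then $\check\phi(t)=(u,-\partial_tu)(T-t)$ is a path that ends at $y$, with control $(h-2\alpha\partial_tu/\sigma)(T-t)$. By the identity in \eqref{eq:energy},
\[
I(\check\phi)=I(\phi)+\frac{2\alpha}{\sigma^2}\big(U(x)-E(\phi(T))\big).
\]
Apply this to paths with $I(\phi)\to0$ and $\phi(T)\to z^*$. Lower semicontinuity of $E$, Proposition \ref{prop:V}(3) and \eqref{eq:Aj} give
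\[
V_*\le V(z^*,y)\le\frac{2\alpha}{\sigma^2}\big(U(x)-U(x^*)\big).
\]
Taking the infimum over curves completes the proof.
\end{proof}

\begin{rem}
H\"older regularity of the initial point is needed only for global existence and for the upper bound on the mean exit time from an unbounded domain. For $\gamma>3$ we do not know whether the solution is global for every $z\in\e$.
\end{rem}

\appendix
\section{Auxiliary proofs}

\subsection{Proof of Lemma \ref{lem:finite}}\label{app:finite}
If $\gamma=1$, then $U$ is quadratic. Under Assumption \ref{A3} it is strictly convex. Under Assumption \ref{A2} it has a local minimum, so it is convex and the equilibria form an affine set of wells, which must be $\{z^*\}$.

Let $\gamma\ge2$. Every equilibrium $(u,0)$ satisfies
\begin{equation}\label{eq:virial}
\int_0^\ell|u'|^2dx=\int_0^\ell ub(u)\,dx .
\end{equation}
Under Assumption \ref{A3} the right side is bounded above, so the set of equilibria is bounded. It remains to exclude infinitely many equilibria in a bounded set.

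Let $u_s$ solve $u''+b(u)=0$ with $u(0)=0$ and $u'(0)=s$. The set of $s$ for which $u_s$ exists on $[0,\ell]$ is open, and $u_s$ depends analytically on $s$ there. A bounded infinite family of equilibria is bounded in $C^2$, so its slopes accumulate at a point of this open set. Then $u_s(\ell)=0$ on the whole component $J$ that contains this point. The family $(u_s)_{s\in J}$ is unbounded in the supremum norm, since otherwise $J$ would be bounded and closed. It is a curve of critical points of $U$, so $U(u_s)$ is constant.

By \eqref{eq:virial}, $U(u_s)=\int_0^\ell P(u_s)\,dx$, where $P(r)=\frac12rb(r)+F(r)$ has degree exactly $\gamma+1$. If $\gamma$ is odd, this bounds $\int|u_s|^{\gamma+1}dx$. If $\gamma$ is even, then $b$ is bounded on one side. By the maximum principle the $u_s$ are then uniformly bounded on one side, and $\int|u_s|^{\gamma+1}dx$ is again bounded. In both cases \eqref{eq:virial} bounds $u_s$ in $H_0^1$, a contradiction.\qed

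\subsection{Proof of Lemma \ref{lem:linear}}\label{app:linear}
(1) Since $\|P_Mf\|_t\le C\|f\|_t$, it suffices to treat $P_Mf$ and let $M\to\infty$. So assume that $f$ is smooth in $x$, and let $(w,w_t)=\K f$. The functions $r_\pm=w_t\mp w_x$ vanish at $t=0$ and satisfy
\[
(\partial_t\pm\partial_x)r_\pm=f-\frac\alpha2(r_++r_-).
\]
Integration along the rays and Gr\"onwall's inequality give $|r_\pm(t)|_\infty\le e^{\alpha t}\|f\|_t$.

(2) Let $g_k''+\alpha g_k'+k^2g_k=0$ with $g_k(0)=0$ and $g_k'(0)=1$. Then $(g_k')^2+k^2g_k^2\le1$ and $|g_k''|\le\alpha+k$. Both $\Pi_1\Gamma$ and the primitive of $\Pi_2\Gamma$ have the form
\[
\int_0^t\Big\langle\Sigma(s)\sum_k\psi_k(t-s,x)\varphi_k,\ dW(s)\Big\rangle_H ,
\]
with $\psi_k(t,x)=g_k(t)\varphi_k(x)$ and $\psi_k(t,x)=g_k'(t)\int_0^x\varphi_k$ respectively. In both cases $|\psi_k|\le C/k$, and $\psi_k$ is Lipschitz in $(t,x)$ uniformly in $k$. By the Burkholder--Davis--Gundy inequality and Parseval's identity, the increment between two space-time points at distance $\delta$ has squared $L^p(\Omega)$ norm at most
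\[
C_{p,T}\Big(\delta+\sum_k\min\{k^{-2},\delta^2\}\Big)\le C_{p,T}'\,\delta .
\]
Since $\beta<1/2$, Kolmogorov's criterion with large $p$ gives the claim.\qed

\end{document}
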